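# Deterministic polyregular functions of infinite words: separation and undecidability

Claude

*Autonomous unpublished manuscript*

**Abstract.** A transducer reading an infinite word can only be executed if it never inspects the infinite future of its input. For two-way transducers, Dave, Filiot, Krishna and Lhote conjectured that continuity is the only obstacle to removing such look-aheads. We show that this principle fails for pebble transducers, which compute the polyregular functions. We give a total function, computed with four pebbles and a single look-ahead query, whose first n output letters depend only on its first n input letters. No pebble transducer without look-ahead computes it, and no composition of such transducers does. We then prove that it is undecidable whether the look-ahead of a pebble transducer can be removed, even for total continuous functions, fixed alphabets and a fixed number of pebbles. Finally, we identify the missing operation: a polyregular function of infinite words is continuous if and only if it is the limit of a polyregular function of finite words truncated by a counter.

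## 1 Introduction

Over finite words, two-way transducers and MSO-transductions define the same class of *regular functions* [12]. Giving the transducer a bounded stack of pebbles [14, 18] yields the *polyregular functions* [2], whose outputs have polynomial length. They are closed under composition [11, 2]. They also coincide with the MSO-interpretations, in which output positions are tuples of input positions [4].

**Continuity and determinism.** Over infinite words, a two-way transducer needs ω-regular look-aheads to capture MSO-transductions [1], and it may then define an uncomputable function. Dave, Filiot, Krishna and Lhote [8] proved that a regular function is computable exactly when it is continuous. They conjectured that it can then be computed without look-ahead. This was established for letter-to-letter rational functions [13], and then for all rational functions [5].

Carton, Douéneau-Tabot, Filiot and Winter [6] developed the theory of two-way transducers without look-ahead, under the name of *deterministic regular functions*, with this conjecture as a goal. The conjecture expresses a general expectation: when an MSO specification can be implemented by some streaming algorithm, the corresponding finite-state machine should suffice. We study this expectation for polyregular functions.

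**Example 1.1.** Consider the polynomial

$$\ell(j,x,y)=x^2y+xy^2+(x+y)j^2-xyj,$$

which is nonnegative on ℕ³. Given u ∈ {a,b}\*, let x = |u|_a, y = |u|_b and $B_j=0^{\ell(j,x,y)}1$. The function **stair** : {a,b,t}^ω → {0,1,#}^ω maps:

- every word of {a,b}^ω to #^ω;
- $u\,t^\omega$ to $\#^{|u|}B_0B_1B_2\cdots$;
- $u\,t^n\sigma w$ to $\#^{|u|}B_0B_1\cdots B_{|u|_\sigma+n-1}\#^\omega$, for n ≥ 1, σ ∈ {a,b} and w ∈ {a,b,t}^ω.

A streaming algorithm computes **stair** by printing one block for each t, and the missing blocks when σ arrives.

**Contributions.** We call a function *deterministic polyregular* if a pebble transducer computes it without look-ahead. We prove the following results.

- **Separation** (Theorem 3.1). The function **stair** is polyregular and continuous, but not deterministic polyregular. The lower bound extends to the much larger class of expregular machines [7].
- **Undecidability** (Theorem 4.1). It is undecidable whether a total continuous polyregular function is deterministic polyregular. So no decidable strengthening of continuity characterizes determinism.
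- **Characterization** (Theorem 6.1). Truncating the output by a counter is enough to recover all continuous polyregular functions, including partial ones.

Our counterexample uses four pebbles. It does not decide the conjecture of [8] itself, which is the case of one pebble.

**Proof techniques and related work.** Pebble transducers can add and multiply numbers of positions, but cannot subtract them. The resulting sign constraints on polynomials were studied by Karhumäki [15], Lopez [16], and Dörfler and Ikenmeyer [9]. We reprove the elementary forms of these constraints that we need.

Our new ingredient is geometric. Let x be the vector of letter counts of the input. A transducer which enumerates blocks B₀, B₁, … can only advance the block index α·x along one coordinate of α at a time. It therefore follows a monotone staircase. By choosing the block lengths, we confine this staircase to a set {c ≥ 0}, for a polynomial c of our choice. A look-ahead opens a shortcut, whereas a deterministic transducer must follow a staircase that solves a Diophantine equation.

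The undecidability result of [3] concerns a different question, namely equivalence in higher-order types. The pumping argument for Theorem 6.1 is in the spirit of the analysis of continuity in [8].

**Structure of the paper.** Section 2 presents the models, and Section 3 proves the separation. Section 4 derives undecidability from a correspondence between transducers and staircases, which is proved in Section 5. Section 6 characterizes continuity.

## 2 Deterministic polyregular functions

**Notations.** We write w[1:n] for the prefix of length n of w, or for w itself if it is shorter. A partial function f : Σ^ω ⇀ Γ^ω is *continuous* if f(wₙ) → f(w) whenever wₙ → w within Dom(f), in the Cantor topology. It is *causal* if f(w)[1:n] depends only on w[1:n], for all n. Causal functions are continuous.

**Pebble transducers.** The next definition is the usual one, read over infinite words. See [10] for background.

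**Definition 2.1.** A *k-pebble transducer* has finitely many states and reads a word ⊢w. It keeps a nonempty stack of at most k pebbles, placed on positions. The top pebble is the head. Initially there is one pebble, on ⊢.

The next transition is determined by the state, the stack height, the letters under the pebbles, and the relative order of the pebbles. It changes the state and outputs at most one letter. It also moves the head by at most one position, or pushes a pebble on ⊢, or pops a pebble.

In a transducer *with look-ahead*, transitions may also depend on finitely many MSO formulas. These are evaluated on the whole input, with the pebble positions as free variables.

An infinite word w belongs to the domain if the run visits arbitrarily large positions and produces an infinite word, which is then the image of w. The function obtained is *polyregular*. It is *deterministic polyregular* if no look-ahead is used. For k = 1 we recover the regular and deterministic regular functions of [6].

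Over finite words we use the following known facts.

- Reachability between configurations is MSO-definable, by nested transitive closures. The same formulas work over infinite words. In particular, pebble automata recognize regular languages [14, 18].
- Polyregular functions are closed under composition [11, 2].
- Polyregular functions are exactly the *MSO-interpretations* [4], so look-aheads add nothing over finite words. In an MSO-interpretation, on inputs of length at least 2, the output positions are the tuples of input positions satisfying an MSO formula. Their labels and their linear order are also given by MSO formulas.

Using tuples of *sets* of positions instead defines the *expregular* functions [7]. They include the polyregular functions and the functions of copyful streaming string transducers.

**Approximations.** Our lower bounds use only the following property of deterministic machines.

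**Definition 2.2.** A function H : Σ\* → Γ\* *approximates* f : Σ^ω ⇀ Γ^ω if, for all w ∈ Dom(f), the words H(w[1:n]) are prefixes of f(w) whose lengths tend to infinity.

A function which has an approximation is continuous.

**Lemma 2.3.** Every composition of deterministic polyregular functions has a polyregular approximation.

*Proof.* For a single transducer, let H(u) be the output produced until the run leaves ⊢u, and let H(u) = ε if it never does. The latter condition is regular, so H is polyregular, and it is an approximation. If H approximates f and H′ approximates f′, then H′∘H approximates f′∘f. ∎

**Remark 2.4 (Printing polynomials).** Suppose that one pebble is placed. Let n₁,…,n_p be the sizes of finite sets of positions, each of which can be enumerated by a terminating left-to-right scan of a further pebble. Let R be a polynomial of degree at most D with nonnegative rational coefficients.

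With D more pebbles, a transducer can print $0^{R(n_1,\dots,n_p)}$ whenever this exponent is an integer. Choose N such that NR has integer coefficients, run nested loops for each monomial of NR, and print a letter at every N-th iteration.

## 3 A continuous function which is not deterministic

**Theorem 3.1 (Separation).** The function **stair** is total and causal. It is computed by a 4-pebble transducer which makes at most one look-ahead query per run. It has no expregular approximation. In particular, it is not a composition of deterministic polyregular functions.

*Proof.* **Causality.** An input prefix u ∈ {a,b}\* determines the output prefix $\#^{|u|}$. An input prefix utⁿ with n ≥ 1 determines $\#^{|u|}B_0\cdots B_{n-1}$, which has length at least |u|+n. Any other input prefix determines the whole output.

**Upper bound.** The transducer prints # for each letter of u. On the first t, it asks whether a letter other than t occurs later. If so, it walks to the first such letter σ. Otherwise it sets σ = a. Since ℓ is symmetric in x and y, we only describe the case σ = a. We have

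$$\ell(j,x,y)=x(y^2+j^2)+y\,(x^2-xj+j^2).$$

The first pebble visits the occurrences of a in u, and then the following run of t. It prints one block at each of these positions.

- On an a, let j count the earlier a's and let z = x−j count the remaining ones. Then x²−xj+j² = j²+jz+z².
- On a t, let z count the earlier t's, so that j = x+z. Then x²−xj+j² = x²+xz+z².

In both cases Remark 2.4 prints B_j with three more pebbles. If the run of t ends, the transducer moves right forever and prints #^ω.

**Lower bound.** Suppose that an expregular function H approximates **stair**. For v = aˣbʸtⁿ with n ≥ 1, let β(x,y,n) be the number of 1's in H(v). Let λ(x,y,n) be the number of 0's of H(v) which have exactly one 1 to their right.

The word H(v) is a prefix of the images of va^ω, vb^ω and vt^ω. Hence

$$\beta\le\min(x,y)+n,\qquad \lim_{n\to\infty}\beta=\infty,\qquad \lambda=\ell(\beta-1,x,y)\ \text{ whenever }\beta\ge1. \tag{1}$$

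Both β and λ count the tuples of sets satisfying an MSO formula, so they count the accepting runs of finite automata. Taking a disjoint union of these automata, we obtain matrices A, B, T and vectors π, ρ, ρ′ over ℕ with

$$\beta=\pi A^xB^yT^n\rho,\qquad \lambda=\pi A^xB^yT^n\rho'.$$

By Dickson's lemma there are i, d ≥ 1 such that $X^{i+d}\ge X^i$ entrywise for all X ∈ {A,B,T}. For h ≥ 2i, the matrices $X^h(X^d-I)$ and $X^h(X^d-I)^2=X^{h-2i}(X^{i+d}-X^i)^2$ are then nonnegative.

Restrict x, y, n to 2i+dℕ, and let Δ_x, Δ_y, Δ_n be the difference operators of step d. It follows that β is nondecreasing and convex in each variable, and that Δ_xΔ_yΔ_n λ ≥ 0.

By (1), β is bounded as a function of x alone, so it does not depend on x. Likewise it does not depend on y. Choose n with 1 ≤ β(n) < β(n+d). Only the term −xyj of ℓ survives the three differences, so

$$\Delta_x\Delta_y\Delta_n\lambda=-d^2\big(\beta(n+d)-\beta(n)\big)<0.$$

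This is a contradiction. The last claim of the theorem follows from Lemma 2.3. ∎

## 4 Undecidability of look-ahead removal

We now state our main result.

**Theorem 4.1 (Undecidability).** There are an integer K and alphabets Σ, Γ for which the following problem is undecidable. Given a K-pebble transducer with look-ahead computing a total causal function f : Σ^ω → Γ^ω, is f deterministic polyregular?

It is also undecidable whether f is computed with K pebbles and no look-ahead, and whether f has a polyregular approximation.

**Staircases.** Let m ≥ 3, let e₁,…,e_m be the unit vectors of ℚ^m, and let q = (0,0,1,…,1). A *staircase* is a finite polygonal path starting at 0, in which each step adds a positive rational multiple of a unit vector.

Fix c ∈ ℤ[X₁,…,X_m].

- A step from α in direction k is *positive* if the polynomial c(α+θe_k) in θ has nonnegative coefficients.
- A point α is *free* if the polynomial c(α+θ) in θ = (θ₁,…,θ_m) has nonnegative coefficients.
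- The polynomial c is *admissible* if, for i = 1,2, the step from 0 to eᵢ is positive and eᵢ is free.

Every step from a free point is positive and leads to a free point. The two steps required by admissibility are the shortcuts that a look-ahead will provide.

**Proposition 4.2.** Let c be admissible, of degree at most d ≥ 1 in each variable. One can construct an (md+1)-pebble transducer with look-ahead, computing a total causal function f_c : {a₁,…,a_m,t}^ω → {0,1,#}^ω, with the following properties.

1. If q is free and is reached by a staircase with positive steps, then f_c is computed with md+1 pebbles and no look-ahead.
2. If f_c has a polyregular approximation, then there is a staircase contained in {X₁ = X₂ = 0, c ≥ 0} whose endpoint α satisfies c(α+θ) ≥ 0 for all θ ∈ [0,∞)^m.

We prove this in Section 5. The other half of the reduction encodes integers by staircases.

**Lemma 4.3.** Given Π ∈ ℤ[z₁,…,z_r] of degree at most δ, one can compute an admissible c in m = 5r+4 variables, of degree bounded in terms of r and δ, such that:

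- if Π has a root in positive integers, then the hypothesis of Proposition 4.2(1) holds;
- if the conclusion of Proposition 4.2(2) holds, then Π has a root in positive integers.

*Proof.* The variables are X₁,…,X₄, together with $\varepsilon_i,\varepsilon_i',y_{i0},y_{i1},y_{i2}$ for 1 ≤ i ≤ r. Define

$$p_0=\sum_i\big((y_{i0}+y_{i1}+y_{i2})(\varepsilon_i-\varepsilon_i')\big)^2+\sum_i\big((y_{i1}-y_{i2})(y_{i0}-y_{i2}-\varepsilon_i)(y_{i0}-y_{i1})\big)^2,$$

$$g=\Big((\varepsilon_1\cdots\varepsilon_r)^\delta\,\Pi(1/\varepsilon_1,\dots,1/\varepsilon_r)\Big)^2+\sum_{i,k}(y_{ik}-1)^2.$$

Let p = p₀+X₄g. Obtain P from p by replacing each coefficient with its absolute value, and then adding the constant 1. Both P and P−p have nonnegative coefficients, and P > 0 on the nonnegative orthant. Set

$$c=\big(X_1+X_2+X_3(X_1+X_2+2X_4-1)\big)\,P-p.$$

**Admissibility.** Let i ∈ {1,2}. We have c(θeᵢ) = θP(0), so the step from 0 to eᵢ is positive. At eᵢ+θ, the factor in front of P is 1 plus a polynomial with nonnegative coefficients. Hence eᵢ is free.

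**From a root to a staircase.** Let z be a root in positive integers. First raise each εᵢ and εᵢ′ to 1/zᵢ. Then, for each i, repeat zᵢ times: raise $y_{i0}$, $y_{i1}$, $y_{i2}$ by εᵢ, in this order. The polynomial p₀ vanishes along these steps, and they end at a zero of g. Next raise X₄ to 1. So far c = −p vanishes identically on each step, so all steps are positive.

Now raise X₃ to 1. Along this step c is a positive multiple of X₃, so the step is positive. The point reached has X₃ = X₄ = 1, and it is free by the argument used for e₁. Finally raise all the εᵢ and εᵢ′ to 1, which leads to q.

**From a staircase to a root.** Take a staircase as in Proposition 4.2(2). Where X₁ = X₂ = 0 we have

$$c=X_3(2X_4-1)P-p.$$

From the endpoint, c stays nonnegative as X₃ → ∞. Since P and p do not involve X₃, the endpoint has X₄ ≥ 1/2. Cut the staircase at its first point with X₄ = 1/2. On the remaining path, c ≥ 0 forces p = 0. So p₀ vanishes along this path, and g vanishes at its end.

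Fix i and drop it from the notation. After the first step that moves y₀, y₁ or y₂, their sum is positive, so ε = ε′ at all later points. Neither ε nor ε′ can move any more. Thus ε has its final value before any y_k moves.

Consider the equations

$$E_0:\ y_1=y_2,\qquad E_1:\ y_0=y_2+\varepsilon,\qquad E_2:\ y_0=y_1.$$

At least one of them holds at each point, and E_k is the only one that does not involve y_k. So E_k holds throughout any step which moves y_k.

We claim that the following invariant holds after each step: *for some k, the two coordinates other than y_k belong to εℤ.* It holds while all the y_k are zero, and it is preserved by a step moving y_k. Suppose a step moves y_{k′} with k′ ≠ k. Then E_{k′} holds before this step and relates y_k to the third coordinate. So all three coordinates are in εℤ before the step, and the invariant holds afterwards with k′.

At the end g = 0, so all the y_k equal 1, and 1 ∈ εℤ. Therefore each εᵢ equals 1/zᵢ for a positive integer zᵢ. The first term of g gives Π(z) = 0. ∎

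*Proof of Theorem 4.1.* Every recursively enumerable set is Diophantine [17]. Hence there are fixed r and δ for which the existence of a root in positive integers is undecidable. Apply Lemma 4.3 and Proposition 4.2, with fixed values of m, d and K = md+1.

If Π has such a root, then f_c is computed with K pebbles and no look-ahead. Otherwise f_c has no polyregular approximation. By Lemma 2.3, this proves all three claims. ∎

## 5 Staircase–transducer correspondence: proof of Proposition 4.2

### 5.1 Encoding a polynomial in block lengths

Let D = md, $\bar d=(d,\dots,d)$ and x = (x₁,…,x_m). For κ ∈ ℕ^m we write |κ| = Σκᵢ, κ! = ∏κᵢ! and $x^\kappa=\prod x_i^{\kappa_i}$. Vectors are compared coordinatewise. If $c=\sum_\kappa c_\kappa X^\kappa$, define

$$\ell^\circ(j,x)=\sum_{\kappa}c_\kappa\,\frac{D!\,\kappa!}{|\kappa|!}\;j^{|\kappa|}\,x^{\bar d-\kappa}.$$

This polynomial is homogeneous of degree D and has integer coefficients. By the multinomial theorem,

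$$\text{the coefficient of }x^{\bar d}\text{ in }\ell^\circ(\alpha\cdot x,\,x)\text{ is }D!\,c(\alpha). \tag{2}$$

Let M be (m+2)^D times the sum of the absolute values of the coefficients of ℓ°. We add *padding* terms, which will make the other coefficients harmless:

$$\ell(j,x)=\ell^\circ(j,x)+M\!\!\sum_{|\gamma|\le D,\ \gamma\ne\bar d}\!\!x^\gamma+M\!\!\sum_{|\gamma|<D,\ \gamma\not\le\bar d}\!\!j^{D-|\gamma|}x^\gamma.$$

Let $\ell^{\rm top}$ be the homogeneous part of degree D of ℓ. The padding does not contribute to the coefficient of $x^{\bar d}$, so (2) also holds for $\ell^{\rm top}$.

**Lemma 5.1.** Let α ∈ [0,1]^m.

(a) If α is free, then ℓ(α·x+z, x) has nonnegative coefficients in x and z.

(b) Suppose the step from α to α+ηe_k ∈ [0,1]^m is positive, and let ρ ∈ [0,1]. Then ℓ(α·x+ηs+ρ, x), with x_k replaced by s+s′, has nonnegative coefficients in s, s′ and the other xᵢ.

*Proof.* In both cases we substitute affine forms whose coefficients are nonnegative and sum to at most m+2. So ℓ° contributes at least −M to each coefficient, and the padding contributes nonnegatively.

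(a) The monomials coming from ℓ° have the form $z^{D-|\gamma|}x^\gamma$. If $\gamma\not\le\bar d$, the padding contributes at least M. Otherwise write $\gamma=\bar d-\kappa$, and let b_κ be the contribution of ℓ°. Substituting z = θ·x and applying (2) gives

$$\sum_\kappa b_\kappa\frac{|\kappa|!}{\kappa!}\theta^\kappa=D!\,c(\alpha+\theta).$$

Since α is free, every b_κ is nonnegative.

(b) The *shape* of a monomial is the exponent vector obtained by renaming both s and s′ as x_k. The first padding sum contributes at least M to each monomial of degree at most D whose shape is not $\bar d$.

The contributions of ℓ° to shape $\bar d$ arise from the terms $b_i\,s^ix^{\bar d-ie_k}$ of ℓ°(α·x+ηs, x), by expanding x_k = s+s′. Substituting s = θx_k in ℓ°(α·x+ηs, x) and applying (2) gives

$$\sum_i b_i\theta^i=D!\,c(\alpha+\theta\eta e_k).$$

Since the step is positive, every bᵢ is nonnegative. ∎

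In particular ℓ is nonnegative on ℕ^{1+m}. For j < x₁, apply (b) to the step from 0 to e₁. For j ≥ x₁, apply (a) to e₁.

### 5.2 From staircases to transducers

Let A = {a₁,…,a_m}. For u ∈ A\*, let $x_k=|u|_{a_k}$ and $B_j=0^{\ell(j,x)}1$. The function f_c maps:

- every word of A^ω to #^ω;
- $u\,t^\omega$ to $\#^{|u|}B_0B_1\cdots$;
- $u\,t^n\sigma w$, where n ≥ 1 and σ ∈ A, to $\#^{|u|}B_0\cdots B_{x_i+q\cdot x+n-1}\#^\omega$, with i = 1 if σ = a₁ and i = 2 otherwise.

It is total, and it is causal for the same reason as **stair**. Once the first t has been found, the following two routines run with D+1 pebbles and no look-ahead.

**Step routine.** Consider a positive step from α to α′ = α+ηe_k inside [0,1]^m. The routine prints, in order, the blocks B_j with α·x ≤ j < α′·x.

The first pebble visits the occurrences of a_k in u. At each one, let s count the earlier occurrences and let s′ = x_k−s. Since η ≤ 1, the interval

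$$[\,\alpha\cdot x+\eta s,\ \alpha\cdot x+\eta(s+1)\,)$$

contains at most one integer j = α·x+ηs+ρ. Its existence and the value of ρ depend only on x and s modulo a common denominator of α and η. The transducer computes these residues by a scan. If j exists, it prints B_j by Lemma 5.1(b) and Remark 2.4.

**Tail routine.** Let α ∈ {0,1}^m be free. The routine prints $B_{\alpha\cdot x+z}$, where z counts a set of positions as in Remark 2.4. It uses Lemma 5.1(a).

**The transducer with look-ahead.** It prints # for each letter of u. On the first t it determines i with one look-ahead query, taking i = 1 if only t's follow. It runs the step routine from 0 to eᵢ.

It then visits the positions of u labelled a₃,…,a_m, followed by the run of t. At each of them it calls the tail routine at eᵢ, where z counts the earlier such positions. If the run of t ends, it moves right forever and prints #^ω.

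**Proof of Proposition 4.2(1).** The transducer prints # for each letter of u. On the first t it runs the step routine along the given staircase, which prints the blocks B_j with j < q·x.

It then calls the tail routine at q once for each t, where z counts the earlier t's. If a letter σ ends the run, it now knows i. It calls the tail routine at q once for each aᵢ in u, where z counts the n letters t together with the earlier aᵢ's. Finally it moves right forever and prints #^ω. No look-ahead is used. ∎

### 5.3 From approximations to staircases

Put a_{m+1} = t. For **x** = (x, x_{m+1}) ∈ ℕ^{m+1}, let $v(\mathbf x)=a_1^{x_1}\cdots a_{m+1}^{x_{m+1}}$. We call these m+1 factors the *zones*.

A tuple of positions cuts the zones into *gaps* of unmarked positions. A zone containing h distinct marked positions has h+1 gaps, possibly empty. Given N ≥ 1, a gap is *long* if its length is at least N. The *N-cell* of the tuple records:

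- the zone of each coordinate, and the relative order of the coordinates;
- the length of each gap which is not long;
- which gaps are long, and their lengths modulo N.

Within a cell, the word and the tuple are determined by the lengths of the long gaps. These lengths range independently over infinite arithmetic progressions. By translation to finite automata, each MSO formula has a constant truth value on every N-cell, provided that N is a multiple of a suitable integer.

**Lemma 5.2.** Let $\psi(\bar\imath,\bar\jmath)$ be an MSO formula. There is N₁ such that the following holds for every multiple N of N₁. On each N-cell of $\bar\imath$, the number of tuples $\bar\jmath$ satisfying ψ is a polynomial in the lengths of the long gaps. Its homogeneous part of highest degree has nonnegative coefficients.

*Proof.* Choose N₀ such that ψ is constant on the N₀-cells of $(\bar\imath,\bar\jmath)$. We count separately in each of these finitely many cells.

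Such a cell, if compatible with the zones and order of $\bar\imath$, prescribes a subdivision of each gap of $\bar\imath$. Suppose that this subdivision has h long pieces and least possible total length g₀. If h ≥ 1, a gap of length g ∈ g₀+N₀ℕ has

$$\binom{(g-g_0)/N_0+h-1}{h-1}$$

such subdivisions, and gaps of other lengths have none. If h = 0, there is one subdivision when g = g₀, and none otherwise.

Let N₁ be a multiple of N₀ exceeding all the numbers g₀. On an N-cell, each count is then zero, or a positive constant times a product of univariate polynomials with positive leading coefficients. A sum of such products has the required property. ∎

In particular, such a polynomial has degree at most one if it is bounded by a linear function of the input length.

**Proof of Proposition 4.2(2).** Let H be a polyregular approximation of f_c, given as an MSO-interpretation. Call *separator* a tuple which represents an output position labelled 1. We consider three counts:

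- β, the number of separators;
- the *index* J of a separator, which is the number of separators before it;
- the number Λ of 0's in the block ended by a separator.

Lemma 5.2 applies to all three. On inputs v(**x**) with x_{m+1} ≥ 1, we obtain as in (1)

$$\beta\le\min(x_1,x_2)+q\cdot x+x_{m+1},\qquad \lim_{x_{m+1}\to\infty}\beta=\infty,\qquad \Lambda=\ell(J,x). \tag{3}$$

Fix N suitable for the three counts and for the formula defining separators. From now on, the entries of **x** are positive multiples of N. By (3) and Lemma 5.2,

$$\beta=b\cdot\mathbf x+\text{const},\qquad b\in\mathbb Q_{\ge0}^{m+1},\quad b_1=b_2=0,\quad b_{m+1}>0.$$

**Cells give edges.** Consider the cells of separators that occur when all zones are sufficiently large. In such a cell every zone has a long gap, and the cell occurs in v(**x**) whenever all entries of **x** are large enough.

If the cell has m+1+h long gaps, it contains Θ(nʰ) tuples when all zones have length n. Since β is affine, h ≤ 1. The cells with h = 0 contribute a bounded number of separators in total.

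Let h = 1. Then one zone k has two long gaps, of lengths s and s′, and x_k−s−s′ is constant. Since J < β, the index J is an affine function of the long gaps, with nonnegative slopes. Its slopes in s and s′ differ, because distinct separators of the same word have distinct indices. Name the gaps so that s has the larger slope. Then

$$J=\alpha\cdot\mathbf x+\eta s+\text{const},\qquad \alpha\in\mathbb Q_{\ge0}^{m+1},\quad \eta\in\mathbb Q_{>0}. \tag{4}$$

To this cell we associate an edge from α to α′ = α+ηe_k, of weight 1/(ηN).

**The edges form a flow.** Let V be the finite set consisting of 0, b and the endpoints of the edges. Choose a vector ξ of positive multiples of N such that α ↦ α·ξ is injective on V. Take **x** = Tξ, with T a large integer.

By (4), the indices in a cell form an arithmetic progression of difference ηN, running from Tα·ξ+O(1) to Tα′·ξ+O(1). These progressions, together with boundedly many other indices, partition {0,…,β−1}.

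Let τ be a real number outside V·ξ, and let I be a small interval around τ which avoids V·ξ. Count the indices in TI, divide by the length of TI, and let T → ∞. We find that the edges with α·ξ < τ < α′·ξ have total weight 1 if 0 < τ < b·ξ, and total weight 0 otherwise.

Now compare the values of τ just below and just above a point of V·ξ. Outgoing weight minus incoming weight equals 1 at the vertex 0, equals −1 at b, and equals 0 elsewhere. So a path starting at 0 can be extended as long as it has not reached b. Each edge increases the sum of the coordinates, so some path from 0 reaches b.

This path has X₁ = X₂ = 0 throughout, because b₁ = b₂ = 0. It contains an edge in direction m+1, because b_{m+1} > 0. The part before the first such edge has last coordinate 0, and we view it as a staircase in ℚ^m.

**Signs along the staircase.** Consider an edge of this staircase, or the edge in direction m+1 which follows it. Its source α has α_{m+1} = 0. On the corresponding cell, Λ = ℓ(J,x) is an identity between polynomials in the long gaps.

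Additive constants do not affect the homogeneous part of degree D. By (4), this part is

$$\ell^{\rm top}(\alpha\cdot x+\eta s,\ x),$$

where x_k stands for s+s′ if k ≤ m. By Lemma 5.2, it has nonnegative coefficients. They remain nonnegative under the following substitutions.

- If k ≤ m, substitute s = θx_k and s′ = (1−θ)x_k, with θ ∈ [0,1]. By (2), the coefficient of $x^{\bar d}$ is D!·c(α+θηe_k). So c ≥ 0 along the step.
- If k = m+1, substitute s = (θ·x)/η, with θ ∈ [0,∞)^m. By (2), the coefficient of $x^{\bar d}$ is D!·c(α+θ). So c(α+θ) ≥ 0 at the endpoint α of the staircase.

These are the required properties. ∎

## 6 A characterization of continuity

Pebble transducers cannot stop their output after a prescribed number of letters. We show that this single operation separates them from continuity. A *counter* is a function ν : Σ\* → ℕ which counts the prefixes of its argument that belong to a fixed regular language.

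**Theorem 6.1.** A polyregular function f : Σ^ω ⇀ Γ^ω is continuous if and only if it has an approximation of the form u ↦ G(u)[1:ν(u)], where G is polyregular and ν is a counter.

*Proof.* A function with an approximation is continuous. Conversely, let f be continuous and computed by a k-pebble transducer with look-ahead. Call a configuration *productive* if its transition outputs a letter. The following are MSO-definable:

- the domain of f;
- the first productive configuration, and the next productive configuration after a given one;
- the letter output by a configuration;
- the rightmost position visited from a configuration up to the next productive one.

Let μ map a finite word to its MSO type, for a sufficiently large quantifier rank. All these formulas are preserved when a factor containing no marked position is replaced by a factor of the same type.

**The counter.** A *loop* of u is an occurrence u = u₁eu₂ of a nonempty factor e such that μ(e) is idempotent and u₁e^ω ∈ Dom(f). Read u from left to right, and make a cut whenever the current segment contains a loop of u. A finite automaton can do this, because being a loop depends only on μ(u₁) and μ(e).

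Let ν(u) be the number of cuts divided by 2k+1, rounded down. This is a counter. By Ramsey's theorem, every w ∈ Dom(f) factors as u₀e₁e₂⋯, where the eᵢ have the same idempotent type. Each eᵢ is a loop, so ν(w[1:n]) → ∞.

**The first ν(u) letters are determined.** Let uz, uz′ ∈ Dom(f) and h = ν(u) ≥ 1. The first h productive configurations of the two runs occupy at most 2kh positions in total. Since u has at least (2k+1)h disjoint loops, some loop u = u₁eu₂ avoids all these positions.

Replacing e with eⁿ, for n ≥ 1, preserves the domain and the formulas describing these configurations. So f(u₁eⁿu₂z) and f(uz) begin with the same h letters. The words u₁eⁿu₂z converge to u₁e^ω ∈ Dom(f). By continuity,

$$f(uz)[1{:}h]=f(u_1e^\omega)[1{:}h].$$

The same holds for z′. Hence these h letters do not depend on the continuation.

**The function G.** If u has no continuation in Dom(f), put G(u) = ε. Otherwise fix a continuation z₁z₂^ω, depending only on μ(u), with μ(z₂) idempotent. Let G(u) be the output of the run on uz₁z₂^ω up to and including the transition which leaves $uz_1z_2^{|u|}$.

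The word $uz_1z_2^{|u|}$ is a regular function of u. Look-aheads become MSO tests on this finite word, since only finitely many suffixes z₂^ω are possible. So G is polyregular.

It remains to show |G(u)| ≥ ν(u). We claim that the run stays within uz₁z₂ⁱ up to its i-th productive configuration. Assume this for i, starting from the initial configuration when i = 0. The rightmost position visited from there up to the next productive configuration is uniquely defined by one of our formulas.

Suppose this position lies beyond $uz_1z_2^{i+1}$. Then the (i+1)-th copy of z₂ is unmarked. Doubling it preserves the infinite word, the given configuration and the formula, but shifts this position. This contradicts uniqueness, and the claim follows. Therefore |G(u)| ≥ |u| ≥ ν(u). ∎

## 7 Conclusion

For polyregular functions of infinite words, computability does not imply determinism, even for total causal functions. No algorithm recognizes the functions which can be determinized, although truncation by one counter approximates every continuous one.

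Two questions remain. We do not know whether continuous functions computed with two or three pebbles are always deterministic polyregular. We also do not know the least number of pebbles for which look-ahead removal is undecidable.

## References

1. R. Alur, E. Filiot, A. Trivedi. Regular transformations of infinite strings. LICS 2012.
2. M. Bojańczyk. Polyregular functions. arXiv:1810.08760, 2018.
3. M. Bojańczyk, G. Fabiański, R. Stefański. Polyregular equivalence is undecidable in higher-order types. arXiv:2604.11935, 2026.
4. M. Bojańczyk, S. Kiefer, N. Lhote. String-to-string interpretations with polynomial-size output. ICALP 2019.
5. O. Carton, G. Douéneau-Tabot. Continuous rational functions are deterministic regular. MFCS 2022.
6. O. Carton, G. Douéneau-Tabot, E. Filiot, S. Winter. Deterministic regular functions of infinite words. ICALP 2023.
7. T. Colcombet, N. Lhote, P. Ohlmann. Expregular functions. ICALP 2026.
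8. V. Dave, E. Filiot, S. N. Krishna, N. Lhote. Synthesis of computable regular functions of infinite words. *Logical Methods in Computer Science* 18(2), 2022.
9. J. Dörfler, C. Ikenmeyer. Functional closure properties of finite ℕ-weighted automata. arXiv:2404.14245, 2024.
10. G. Douéneau-Tabot. *Optimization of string transducers.* PhD thesis, Université Paris Cité, 2023.
11. J. Engelfriet. Two-way pebble transducers for partial functions and their composition. *Acta Informatica* 52, 2015.
12. J. Engelfriet, H. J. Hoogeboom. MSO definable string transductions and two-way finite-state transducers. *ACM Transactions on Computational Logic* 2(2), 2001.
13. E. Filiot, S. Winter. Synthesizing computable functions from rational specifications over infinite words. FSTTCS 2021.
14. N. Globerman, D. Harel. Complexity results for two-way and multi-pebble automata and their logics. *Theoretical Computer Science* 169, 1996.
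15. J. Karhumäki. Remarks on commutative ℕ-rational series. *Theoretical Computer Science* 5, 1977.
16. A. Lopez. Commutative ℕ-rational series of polynomial growth. STACS 2025.
17. Yu. Matiyasevich. Enumerable sets are Diophantine. *Doklady Akademii Nauk SSSR* 191, 1970.
18. T. Milo, D. Suciu, V. Vianu. Typechecking for XML transformers. *Journal of Computer and System Sciences* 66, 2003.
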